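\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\Power}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Fr}{\mathfrak{F}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Add}{Add}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\qedsymbol}{$\dashv$}

\title{Large cardinals and universal morasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

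\begin{document}

\begin{abstract}
We define a homogeneous partial order that adds a universal morass. Over any
model of the GCH, its reverse Easton iteration preserves cofinalities, produces
universal morasses at all regular uncountable cardinals, and preserves every
$n$-superstrong ($1\leq n\leq\om$), hyperstrong and 1-extendible cardinal.
This strengthens the main theorem of Brooke-Taylor and Friedman, which gives
morasses without universality, and answers the question they left open. The
same iteration preserves all measurable, strong, supercompact, extendible,
$n$-huge and I1 cardinals. The morasses obtained are mangroves. They come from
a ZFC construction turning any simplified morass into an augmented mangrove
that codes it.
\end{abstract}

\maketitle

\section{Introduction}

A gap-1 morass at $\ka$ assembles $\ka^+$ from pieces of size less than $\ka$.
It is \emph{universal} if it also assembles a set $A\subseteq\ka^+$ from which
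every subset of $\ka$ is constructible. Such structures are natural targets for
Friedman's outer model programme \cite{Fr}, which seeks to impose features of
$L$ by forcing without losing large cardinals. Brooke-Taylor and Friedman
\cite{BTF} proved that morasses can be added at all regular uncountable
cardinals while \emph{all} $n$-superstrong, hyperstrong and 1-extendible
cardinals are preserved. For universal morasses they obtained less. Their
forcing preserves all superstrong cardinals, but for the stronger notions the
generic has to be chosen to suit one cardinal given in advance. They were unable
to make that forcing homogeneous, and left open whether a proper class of
$n$-superstrong or hyperstrong cardinals can be preserved
\cite[Section 9]{BTF}.

Here we answer this question. Theorem~\ref{main} gives one
cofinality-preserving iteration which, over any model of the GCH, adds a
universal morass at each regular uncountable cardinal and preserves all
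$n$-superstrong ($1\leq n\leq\om$), hyperstrong and 1-extendible cardinals.
Our morasses are mangroves, as are those of the main theorem of \cite{BTF}, so
that theorem is subsumed; and universality is a real addition, as we check in
Section~\ref{aside}. The iteration also preserves all measurable, strong,
extendible, $n$-huge and I1 cardinals, and every instance of
$\nu$-supercompactness for regular $\nu$.

Some later work is related. Apter \cite{Ap} obtained morasses on a stationary
subset of the least supercompact cardinal in a model of level by level
equivalence. Brooke-Taylor \cite{BT} showed that Vop\v enka's Principle
survives increasingly directed-closed reverse Easton iterations, including one
that adds morasses, and Bagaria and Poveda \cite{BP} proved general
preservation theorems for $C^{(n)}$-extendible cardinals. The last two papers
make use of a proper class of embeddings, whereas for the cardinals of
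\cite{BTF} only one target may be available. We know of no earlier answer to the
question above.

The forcing of \cite{BTF} has to code both the ground model and its own
generic, and we separate these two tasks. We force only a simplified morass, in
the sense of Velleman \cite{V2}, and make it code itself afterwards by a
construction in ZFC. That self-coding might be postponed in some such way was
suggested in \cite{BTF}. The ground model is coded by the \emph{eventual}
values of labels along branches, in the spirit of almost disjoint coding. This
is loose enough to allow homogeneity. It also lets us move the top of a
condition downwards, which we use to build generics over target models when no
master condition exists.

\section{Preliminaries: large cardinals and the GCH}\label{prelim}

Embeddings are elementary and have transitive targets. If $j$ has critical point
$\ka$, we write $\ka_n=j^n(\ka)$ and $\ka_\om=\sup_n\ka_n$.

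\begin{defn}
In each clause, $\ka$ is to be the critical point of an embedding of the stated
kind. The cardinal $\ka$ is
\begin{itemize}
\item \emph{$n$-superstrong} ($1\leq n\leq\om$) if there is $j:V\to M$ with
$V_{\ka_n}\subseteq M$;
\item \emph{hyperstrong} if there is $j:V\to M$ with $V_{j(\ka)+1}\subseteq M$;
\item \emph{strong} if for each cardinal $\mu$ there is $j:V\to M$ with
$j(\ka)>\mu$ and $H_\mu\subseteq M$;
\item \emph{$\nu$-supercompact} if there is $j:V\to M$ with $j(\ka)>\nu$ and
${}^\nu M\subseteq M$;
\item \emph{$n$-huge} ($1\leq n<\om$) if there is $j:V\to M$ with
${}^{\ka_n}M\subseteq M$;
\item \emph{1-extendible} if there is $j:H_{\ka^+}\to H_{\la^+}$;
\item \emph{extendible} if for arbitrarily large regular $\nu$ there is
$j:H_{\nu^+}\to H_{\la^+}$ with $j(\ka)>\nu$;
\item an \emph{I1 cardinal} if there is $j:H_{\la^+}\to H_{\la^+}$ with
$\la=\ka_\om$.
\end{itemize}
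\end{defn}

The last three clauses are equivalent to the usual ones in terms of ranks. All
of these properties are first order, by way of extenders; see \cite{Ka}. We
shall work over a model of the GCH, relying on the following result for
arbitrary ground models.

\begin{thm}[{\cite[Section 2]{BTF}}]\label{GCH}
Every model of ZFC has a class-generic extension satisfying ZFC and the GCH in
which all of its $n$-superstrong ($1\leq n\leq\om$), hyperstrong and
1-extendible cardinals retain these properties.
\end{thm}

A partial order is $\nu$-closed, or $\nu$-directed-closed, if descending
sequences, or directed sets, of size less than $\nu$ have lower bounds. Say that
$j:V\to M$ has \emph{width $\nu$} if each element of $M$ is $j(f)(a)$ for some
$f$ with $|\dom f|\leq\nu$. We use three standard facts \cite{Cu}.
\begin{description}
\item[L.1] If $K$ is $R$-generic over $V$, $H$ is $j(R)$-generic over $M$ and
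$j[K]\subseteq H$, then $j$ lifts to $V[K]\to M[H]$, with the same width.
\item[L.2] If $j$ has width $\nu$ and $R$ is $\nu^+$-closed, then $j[K]$
generates such an $H$.
\item[L.3] If ${}^\nu M\subseteq M$ and $R\in M$ is $\nu^+$-cc in $V$, then
$M[K]$ is closed under $\nu$-sequences in $V[K]$.
\end{description}
To \emph{pass to a hull} $X\prec M$ with $\ran j\subseteq X$ is to replace $M$
by the transitive collapse of $X$, and $j$ by its composition with the
collapsing map.

\section{Basic definitions}\label{defs}

We use the same notion of morass as \cite{BTF}, which is due to Velleman
\cite{V1}. A function between ordinals is \emph{SLOOP} if it is strictly
increasing, fixes $0$, commutes with the successor operation and sends limit
ordinals to limit ordinals. We do not count $0$ as a limit. A pair
$x=\langle\al,\xi\rangle$ has \emph{level} $l(x)=\al$ and \emph{order}
$o(x)=\xi$. Until Section~\ref{iteration}, $\ka$ is a regular uncountable
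cardinal.

\begin{defn}
A \emph{morass at $\ka$} has nodes $\langle\tau,\xi\rangle$ for $\tau\leq\ka$
and $\xi<w(\tau)$, where $0<w(\tau)<\ka$ for $\tau<\ka$ and $w(\ka)=\ka^+$. It
carries a tree order $\lhd$, possibly with many roots, along which levels
strictly increase, and a commuting system of maps $\pi_{xy}:o(x)+1\to o(y)+1$
for $x\lhd y$. With $C_y=\{l(x)\mid x\lhd y\}$, the axioms are as follows.
\begin{description}
\item[M.1] Each $\pi_{xy}$ is SLOOP and sends $o(x)$ to $o(y)$.
\item[M.2] If $x\lhd y$ and $\xi<o(x)$, then
$\langle l(x),\xi\rangle\lhd\langle l(y),\pi_{xy}(\xi)\rangle$, with map
$\pi_{xy}\restr(\xi+1)$.
\item[M.3] $C_y$ is closed in $l(y)$.
\item[M.4] If $o(y)+1<w(l(y))$, then $l(y)$ is a limit and $C_y$ is unbounded
in it.
\item[M.5] If $C_y$ is unbounded in $l(y)$, then
$o(y)=\bigcup_{x\lhd y}\pi_{xy}[o(x)]$.
\item[M.6] If $x\lhd y$ and $o(x)$ is a limit, then
$x\lhd\langle l(y),\sup\pi_{xy}[o(x)]\rangle$, with a map extending
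$\pi_{xy}\restr o(x)$.
\item[M.7] Let $x\lhd y$, with $o(x)$ a limit and $o(y)=\sup\pi_{xy}[o(x)]$. If
$l(x)<\tau<l(y)$ and $\tau\in C_{\langle l(y),\pi_{xy}(\xi)\rangle}$ for all
$\xi<o(x)$, then $\tau\in C_y$.
\end{description}
\end{defn}

\begin{defn}[\cite{BTF}]
A level $\tau<\ka$ is a \emph{mangal} if whenever $x\lhd y$ and
$l(x)<\tau<l(y)$, some $z$ of level $\tau$ satisfies $x\lhd z\lhd y$. A
\emph{mangrove} is a morass with unboundedly many mangals.

An \emph{augmentation} of a morass assigns a set $A_x\subseteq o(x)$ to each
node, so that $A_x=A_y\cap o(x)$ when $l(x)=l(y)$ and $o(x)<o(y)$, and
$A_x=\pi_{xy}^{-1}[A_y]$ when $x\lhd y$. Its \emph{top predicate} is
$A_\ka=\bigcup_{l(x)=\ka}A_x$. An augmented morass is \emph{universal} if
$\Power(\ka)\subseteq L[A_\ka]$.
\end{defn}

Our forcing will use a permissive form of Velleman's simplified morasses
\cite{V2}. Two strictly increasing functions $f_0,f_1$ from the same ordinal
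into the ordinals form a \emph{split pair} if either $f_0=f_1$, or there is
$\de$ in their domain with $f_0\restr\de=f_1\restr\de$ and
$\ran f_0\subseteq f_1(\de)$.

\begin{defn}
A \emph{frame} of height $\ga$ consists of ordinals $\theta_\al>0$ for
$\al\leq\ga$ and nonempty sets $F_{\al\be}$ of strictly increasing functions
$\theta_\al\to\theta_\be$ for $\al\leq\be\leq\ga$, with
$F_{\al\al}=\{\mathrm{id}\}$, such that:
\begin{description}
\item[F.1] $F_{\al\be}=\{g\circ h\mid h\in F_{\al\ze},\ g\in F_{\ze\be}\}$
whenever $\al\leq\ze\leq\be$.
\item[F.2] $F_{\al,\al+1}=\{f_0,f_1\}$ for a split pair $f_0,f_1$.
\item[F.3] If $\be$ is a limit, then $\theta_\be$ is covered by the ranges of
the maps from lower levels. Moreover, any $f\in F_{\al\be}$ and
$f'\in F_{\al'\be}$ with $\al,\al'<\be$ factor as $g\circ h$ and $g\circ h'$,
with $h\in F_{\al\ze}$, $h'\in F_{\al'\ze}$ and $g\in F_{\ze\be}$ for some
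$\ze<\be$.
\end{description}
A \emph{$\ka$-frame} is a frame of height $\ka$ with $\theta_\ka=\ka^+$ in
which $\theta_\al<\ka$ and $|F_{\al\be}|<\ka$ for $\al\leq\be<\ka$.
\end{defn}

By F.1, the level $\ze$ in F.3 may be taken arbitrarily large below $\be$. The
next lemma is Velleman's \cite[Lemma 3.2]{V2}.

\begin{lemma}\label{coh}
If $f,f'\in F_{\al\be}$ and $f(\xi)=f'(\xi')$, then $\xi=\xi'$ and
$f\restr\xi=f'\restr\xi$.
\end{lemma}
\begin{proof}
This is clear for a split pair. Induct on $\be$, factoring through the previous
level at successors and using a common factor from F.3 at limits.
\end{proof}

In particular, the map $h$ in a factorisation $f=g\circ h$ through level $\ze$
is unique. We denote it by $f^{\ze}$.

\section{A mangrove from a frame}\label{conversion}

In this section we work in ZFC, and turn a $\ka$-frame into an augmented
mangrove from whose top predicate the frame can be recovered.

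\subsection{Self-coding}

We first widen the frame to make room for a description of it. The function
$\rho$ used for this is the usual distance function of a simplified morass; see
Morgan \cite{Mo}.

\begin{lemma}\label{selfcode}
Let $\Fr$ be a $\ka$-frame and let $B\subseteq\ka$. There are a $\ka$-frame
$\langle\bar\theta_\al,\bar F_{\al\be}\rangle$ all of whose maps are SLOOP, and
sets $A_\al\subseteq\bar\theta_\al$ for $\al\leq\ka$, such that
$A_\al=f^{-1}[A_\be]$ for all $f\in\bar F_{\al\be}$, and $\Fr,B\in L[A_\ka]$.
\end{lemma}
\begin{proof}
For $\xi\leq\eta<\theta_\be$, let $\rho_\be(\xi,\eta)$ be the least
$\al\leq\be$ such that some map in $F_{\al\be}$ has both $\xi$ and $\eta$ in
its range. For $g\in F_{\be\be'}$ we have
\[
\rho_{\be'}(g(\xi),g(\eta))=\rho_\be(\xi,\eta).
\]
Composing with $g$ gives $\leq$. Conversely, if $\al\leq\be$ and
$f\in F_{\al\be'}$ has $g(\xi)$ and $g(\eta)$ in its range, then $f^\be$ has
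$\xi$ and $\eta$ in its range, by Lemma~\ref{coh}.

Let $T_\be$ be the well-order consisting of a copy of $\om$ followed by
\[
\{(\eta,\xi,i,n)\mid\xi\leq\eta<\theta_\be,\ i<\be,\ n<\om\}
\]
in the lexicographic order, and identify $T_\be$ with its order type
$\bar\theta_\be$. Then $\bar\theta_\be<\ka$ for $\be<\ka$, and
$\bar\theta_\ka=\ka^+$. For $f\in F_{\al\be}$, let $\bar f:T_\al\to T_\be$ fix
the copy of $\om$ and send $(\eta,\xi,i,n)$ to $(f(\eta),f(\xi),i,n)$. These
maps are SLOOP, since the limit points of $T_\be$ are the quadruples with
$n=0$. The sets $\bar F_{\al\be}=\{\bar f\mid f\in F_{\al\be}\}$ inherit F.1
and F.3. They satisfy F.2 because if $f_0,f_1\in F_{\al,\al+1}$ split at $\de$,
then $\bar f_0,\bar f_1$ split at $(\de,0,0,0)$, or are equal when $\al=0$.

Fix $C\subseteq\ka$ such that $B$ and the part of $\Fr$ below level $\ka$ lie
in $L[C]$. Let $A_\be\subseteq T_\be$ consist of the $(\eta,\xi,i,0)$ with
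$\rho_\be(\xi,\eta)\leq i$ and the $(\eta,\xi,i,1)$ with $i\in C$. The maps
$\bar f$ respect these sets, and $C,\rho_\ka\in L[A_\ka]$.

It remains to recover $F_{\al\ka}$ for $\al<\ka$. If
$\rho_\ka(\eta,\eta)\leq\be<\ka$, let $u_{\be\eta}$ be the increasing
enumeration of $\{\xi\leq\eta\mid\rho_\ka(\xi,\eta)\leq\be\}$. By
Lemma~\ref{coh}, $u_{\be\eta}$ is an initial segment of each $g\in F_{\be\ka}$
with $\eta\in\ran g$. We claim that $F_{\al\ka}$ consists of the maps
$u_{\be\eta}\circ h$ with $h\in F_{\al\be}$ and
$\ran h\subseteq\dom u_{\be\eta}$. These maps are in $F_{\al\ka}$ by F.1.
Conversely, given $f\in F_{\al\ka}$, choose $\eta$ above its range. By F.3 we
can write $f=g\circ h$ with $g\in F_{\be\ka}$, $\be<\ka$ and $\eta\in\ran g$,
and then $f=u_{\be\eta}\circ h$. Thus $\Fr\in L[A_\ka]$.
\end{proof}

\subsection{The skeleton}

The usual tree of a frame may fail M.6, so we add edges at the points where its
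maps are discontinuous.

\begin{lemma}\label{skeleton}
Take a $\ka$-frame with SLOOP maps. On
$\{\langle\al,\xi\rangle\mid\al\leq\ka,\ \xi<\theta_\al\}$ there are a
level-increasing tree order $\prec$ and commuting maps $\pi_{xy}$ satisfying
M.1 and the following.
\begin{enumerate}
\item[(a)] If $x\prec y$, then $y$ has exactly one predecessor on each level in
$[l(x),l(y))$.
\item[(b)] If $x\prec y$, then $\pi_{xy}\restr o(x)=f\restr o(x)$ for some
$f\in F_{l(x)l(y)}$.
\item[(c)] Let $\al<\be$, $f\in F_{\al\be}$ and $\xi<\theta_\al$. If
$\eta=f(\xi)$, or if $\xi$ is a limit and $\eta=\sup f[\xi]$, then
$\langle\al,\xi\rangle\prec\langle\be,\eta\rangle$, with a map extending
$f\restr\xi$.
\end{enumerate}
Consequently M.2 and M.6 hold as well.
\end{lemma}
\begin{proof}
We define the predecessors of $y$ by recursion on its level. Throughout,
$\pi_{xx}$ is the identity.

Let $y=\langle\be+1,\eta\rangle$. Suppose there are $g\in F_{\be,\be+1}$ and
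$\xi<\theta_\be$ such that $\eta=g(\xi)$, or $\xi$ is a limit and
$\eta=\sup g[\xi]$. Then $\eta$ determines $\xi$ and $g\restr\xi$. Indeed, for
one map $g$, distinct arguments give distinct values $\eta$. If $g_0,g_1$ split
at $\de$, then the values arising from $g_1$ at arguments below $\de$, and the
value $\sup g_1[\de]$, arise in the same way from $g_0$. All other values
arising from $g_1$ are at least $g_1(\de)$, and so exceed all those arising from
$g_0$. We make $z=\langle\be,\xi\rangle$ the immediate predecessor of $y$, with
$\pi_{zy}=g\restr\xi\cup\{\langle\xi,\eta\rangle\}$, and obtain the other
predecessors and maps by composition. If there are no such $g$ and $\xi$, then
$y$ is a root.

Let $y=\langle\be,\eta\rangle$ with $\be$ a limit. Consider the nodes
$z=\langle\ze,\xi\rangle$ with $\ze<\be$ and $g(\xi)=\eta$ for some
$g\in F_{\ze\be}$, and put $\pi_{zy}=g\restr(\xi+1)$. By F.1, F.3,
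Lemma~\ref{coh} and (c) below $\be$, these nodes form a chain occupying a final
segment of the levels below $\be$, and their maps are well defined and commute.
The predecessors of $y$ are these nodes and their predecessors, with composed
maps.

Everything except (c) follows directly by induction. For (c) at a successor
level, write $f=g\circ h$ with $g$ a one-step map, apply (c) to $h$, and use
$f(\xi)=g(h(\xi))$ or $\sup f[\xi]=\sup g[\sup h[\xi]]$. At a limit level the
case $\eta=f(\xi)$ is part of the definition. If $\eta=\sup f[\xi]$, use F.3 to
write $f=g\circ h$ through a lower level, with $\eta=g(\eta')$ for some
$\eta'$. Since $g$ is increasing, $\eta'=\sup h[\xi]$. Now apply (c) to $h$ and
compose with $g$.

Finally, M.2 and M.6 are immediate from (b) and (c).
\end{proof}

\subsection{Inserting the bamboo}

To obtain M.4 we put unbranching stretches between the levels of the skeleton.
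This device comes from \cite{V1}, and is called a bamboo construction in
\cite{BTF}.

\begin{thm}\label{mangrove}
If $\Fr$ is a $\ka$-frame and $B\subseteq\ka$, then there is an augmented
mangrove at $\ka$ with $\Fr,B\in L[A_\ka]$.
\end{thm}
\begin{proof}
Take the frame and sets $A_\al$ of Lemma~\ref{selfcode}, drop the bars, and
form the skeleton $\prec$. Using ordinal exponentiation, define a continuous
sequence by
\[
\la_0=\om^{\theta_0},\qquad\la_{\be+1}=\la_\be+\om^{\theta_{\be+1}}.
\]
Then $\la_\ka=\ka$. Say that $\tau\leq\ka$ is in \emph{block} $\be$ if $\be$ is
least with $\tau\leq\la_\be$. For $\tau>0$ let $\ep(\tau)$ be the largest $\ep$
such that $\tau$ is a multiple $\om^\ep\cdot\ze$ of $\om^\ep$, and let
$\ep(0)=0$. Put $w(\la_\be)=\theta_\be$, and $w(\tau)=\ep(\tau)+1$ for all
other $\tau$. Note that $w(\tau)\leq\theta_\be$ throughout block $\be$, and
that $\ep(\la_\be)=\theta_\be$ when $\be$ is not a limit.

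For a node $x=\langle\tau,\xi\rangle$ with $\tau$ in block $\be$, let
$x^*=\langle\be,\xi\rangle$. Define
\[
x\lhd y\quad\longleftrightarrow\quad l(x)<l(y)\text{ and }x^*\preceq y^*,
\]
and give this edge the map $\pi_{x^*y^*}$. This is a tree order with commuting
maps, and M.1, M.2 and M.6 are inherited from the skeleton. Each $\la_\be$ with
$\be<\ka$ is a mangal, by Lemma~\ref{skeleton}(a).

For M.3, let $\tau<l(y)$ be a limit point of $C_y$. If $\tau$ is a mangal then
$\tau\in C_y$. Otherwise a final segment of $\tau$ lies in the block of $\tau$.
The predecessors of $y$ in that block all have the same order $\xi$, so their
levels below $\tau$ are multiples of $\om^\xi$. Hence so is $\tau$, and
$\langle\tau,\xi\rangle\lhd y$.

If $l(y)=\la_\be$ with $\be$ a limit, then M.4 and M.5 for $y$ follow from F.3
and Lemma~\ref{skeleton}(c). Consider any other $y$. If $o(y)+1<w(l(y))$, then
$o(y)<\ep(l(y))$. So $l(y)$ is a limit of multiples of $\om^{o(y)}$ from its own
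block, and each of these is in $C_y$. This gives M.4. Axiom M.5 is trivial if
$o(y)=0$. If $o(y)>0$ then $l(y)$ is a limit, and when $C_y$ is unbounded, $y$
has a predecessor in its own block, whose map is the identity.

For M.7, take $x$, $y$ and $\tau$ as in that axiom, with $\tau$ in block $\be$.
There is $z=\langle\be,\eta\rangle$ with $x^*\preceq z\preceq y^*$, and we must
show that $\eta<w(\tau)$. This is clear if $\tau=\la_\be$, so assume not. For
$\xi<o(x)$, the predecessor of $\langle l(y),\pi_{xy}(\xi)\rangle$ on level
$\tau$ must have order $\pi_{x^*z}(\xi)$, by M.2 for the skeleton. So
$\pi_{x^*z}(\xi)\leq\ep(\tau)$. These ordinals are cofinal in $\eta$, because
$\pi_{xy}[o(x)]$ is cofinal in $o(y)$. Therefore $\eta\leq\ep(\tau)$.

We thus have a mangrove. Put $A_x=A_\be\cap o(x)$ when $l(x)$ is in block
$\be$. By Lemma~\ref{skeleton}(b) this is an augmentation, and its top
predicate is $A_\ka$.
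\end{proof}

\subsection{Aside: Morasses without universal morasses}\label{aside}

One may ask whether Theorem~\ref{mangrove} and the GCH already turn any morass
into a universal one. They do not.

\begin{prop}
Assume CH, and let $K$ be generic for the countable support forcing adding
$\om_2$ Cohen subsets of $\om_1$. Then $V[K]$ has no universal morass at
$\om_1$.
\end{prop}
\begin{proof}
Take an augmented morass at $\om_1$ in $V[K]$, with top predicate $A$. By the
$\om_2$-cc, its part below level $\om_1$ lies in $V'=V[K\restr\de]$ for some
$\de<\om_2$. Let $y=\langle\om_1,\tau\rangle$. By M.3, the set of predecessors
of $y$ of level at most $\al<\om_1$ is empty or has a greatest member. So the
predecessors of $y$ determine a cofinal branch through a tree in $V'$ of height
$\om_1$ with countable levels. By Silver's lemma, countably closed forcing adds
no such branch, so it lies in $V'$. By M.4 and M.5,
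$\langle\tau,A\cap\tau\rangle$ is the direct limit of the structures
$\langle o(x),A_x\rangle$ along the branch. Hence $A\cap\tau\in V'$ for all
$\tau<\om_2$. By condensation, each subset of $\om_1$ in $L[A]$ lies in some
$L[A\cap\tau]$, and so in $V'$. Thus the morass is not universal.
\end{proof}

This small forcing preserves cofinalities, the GCH, existing mangroves and the
large cardinals considered here. So the conclusion of the main theorem of
\cite{BTF} does not imply that universal morasses exist everywhere.

\section{Forcing universal mangroves to exist}\label{forcing}

\subsection{Definitions}

Below, $c$ is a function from an ordinal to $2$, given the value $0$ at all
ordinals outside its domain. We put no size restrictions in the first
definition, since large pieces will be needed later.

\begin{defn}
A \emph{piece} $p$ consists of a frame of some height $\ga^p$, \emph{labels}
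$\ell^p_\al:\theta^p_{\al+1}\to2$ for $\al<\ga^p$, and a strictly increasing
function $e^p$ from $\theta^p_{\ga^p}$ into the ordinals. The frame and labels
form the \emph{stem} of $p$. We write $S^p=\ran e^p$, and call $c\circ e^p$ the
\emph{pattern} of $p$.

We put $q\leq_cp$ if the stem of $p$ is the restriction of the stem of $q$ to
height $\ga^p$, and there is $f\in F^q_{\ga^p\ga^q}$ such that
\[
e^p=e^q\circ f\qquad\text{and}\qquad
\ell^q_\al\circ f^{\al+1}=c\circ e^p\quad\text{for }\ga^p\leq\al<\ga^q.
\]
We call $f$ the \emph{connecting map}.
\end{defn}

So once $\xi$ has entered $S^p$, all later labels on the branch leading to
$\xi$ must equal $c(\xi)$. Connecting maps compose, and $\leq_c$ is a partial
order. Note that whether $q\leq_cp$ holds depends on $c$ only through
$c\restr S^p$.

\begin{lemma}\label{step}
Let $p_0,p_1$ be pieces with the same stem, of height $\ga$, such that
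$e^{p_0},e^{p_1}$ is a split pair. For any set of ordinals
$S\supseteq S^{p_0}\cup S^{p_1}$ there is $q\leq_cp_0,p_1$ of height $\ga+1$
with $S^q=S$.
\end{lemma}
\begin{proof}
Let $e^q$ enumerate $S$. Add a level with $\theta_{\ga+1}=\ot(S)$ and
$F_{\ga,\ga+1}=\{(e^q)^{-1}\circ e^{p_i}\mid i<2\}$, define the other new maps
by composition, and put $\ell_\ga=c\circ e^q$.
\end{proof}

\begin{lemma}\label{limit}
Every nonempty $\leq_c$-directed set $Y$ of pieces has a lower bound $q$, its
\emph{limit}, with $\ga^q=\sup_{p\in Y}\ga^p$ and $S^q=\bigcup_{p\in Y}S^p$.
The stem and pattern of $q$ are computed in an absolute way from the system of
stems, patterns and connecting maps of $Y$.
\end{lemma}
\begin{proof}
If some member of $Y$ has greatest height, it is the least element of $Y$.
Otherwise take the union of the stems below $\ga^q$, let $e^q$ enumerate $S^q$,
and put
\[
F_{\al\ga^q}=\{(e^q)^{-1}\circ e^p\circ f\mid
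p\in Y,\ \al\leq\ga^p,\ f\in F^p_{\al\ga^p}\}.
\]
By directedness, any two of these maps can be written using one $p\in Y$ of
arbitrarily large height. This gives F.1 and F.3. The requirement on
$\ell_\al$ for $q\leq_cp$ holds because it holds for any $r\leq_cp$ in $Y$ of
height above $\al$. For the last assertion, the top level of $q$ with its
pattern is the transitive direct limit of the top levels of the members of $Y$
with theirs.
\end{proof}

\begin{defn}
A piece $p$ is \emph{small} if its stem is in $H_\ka$ and $S^p\subseteq\ka^+$.
For $c:\ka^+\to2$, let $\U_\ka(c)$ be the set of small pieces ordered by
$\leq_c$. The partial order $\Q_\ka$ consists of a greatest element together
with the pairs $(a,p)$ such that $a\in{}^{<\ka^+}2$, $p$ is small and
$S^p\subseteq\dom a$. We put $(b,q)\leq(a,p)$ if $b\supseteq a$ and
$q\leq_bp$.
\end{defn}

Cohen forcing $\Add(\ka^+,1)={}^{<\ka^+}2$ adds no small pieces, so $\Q_\ka$
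embeds densely in $\Add(\ka^+,1)*\dot\U_\ka(\dot c)$, where $\dot c$ names the
Cohen function. Also $\Q_\ka$ is a subset of $H_{\ka^+}$, definable there by a
formula independent of $\ka$.

\subsection{Cardinal preservation}

For the rest of this section, assume $\ka^{<\ka}=\ka$ and $2^\ka=\ka^+$.

\begin{prop}\label{closed}
Both $\Q_\ka$ and $\U_\ka(c)$ are $\ka$-directed-closed and of size $\ka^+$,
and $\U_\ka(c)$ is $\ka^+$-cc. Hence $\Q_\ka$ preserves cofinalities and
$2^\ka=\ka^+$.
\end{prop}
\begin{proof}
The limit of fewer than $\ka$ small pieces is small, which gives closure. There
are only $\ka$ small stems. So by the $\Delta$-system lemma, among any $\ka^+$
small pieces there are two, $p_0$ and $p_1$, with the same stem, such that
$S^{p_0}\cap S^{p_1}$ is an initial segment of both sets and the rest of
$S^{p_1}$ lies above $S^{p_0}$. They are compatible by Lemma~\ref{step}. The
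last assertion follows from the two-step factorisation by counting nice names.
\end{proof}

\subsection{A universal mangrove from a generic}

\begin{thm}\label{universal}
Let $c*g$ be $\Q_\ka$-generic over $V$, and let $s$ be the limit of $g$. Then
in $V[c][g]$ we have $\Power(\ka)\subseteq L[s]$, and there is a universal
mangrove at $\ka$.
\end{thm}
\begin{proof}
By Lemmas \ref{step} and \ref{limit}, any condition can be extended to have
arbitrarily large height below $\ka$ and to contain any given ordinal below
$\ka^+$. So $e^s$ is the identity on $\ka^+$, and the frame of $s$ is a
$\ka$-frame.

Let $\xi<\ka^+$. For all large $\al<\ka$ there is a unique $\xi_\al$ sent to
$\xi$ by a map in $F^s_{\al+1,\ka}$, and $\ell^s_\al(\xi_\al)=c(\xi)$. Hence
$c\in L[s]$. By genericity, each member of $({}^\ka2)^V$ occurs as an interval
of $c$, so $H_{\ka^+}^V\subseteq L[s]$.

Next, a small piece $p$ is in $g$ if and only if $s\leq_cp$. For if $s\leq_cp$,
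then $e^p\in F^s_{\ga^p\ka}$, so $e^p=e^r\circ f$ for some $r\in g$ and
$f\in F^r_{\ga^p\ga^r}$. The labels of $r$ are labels of $s$, so $r\leq_cp$.

Now let $x\subseteq\ka$. By the $\ka^+$-cc there is a sequence of antichains
$\langle D_\al\mid\al<\ka\rangle$ in $H_{\ka^+}^{V[c]}=H_{\ka^+}^V$ such that
\[
x=\{\al\mid D_\al\cap g\neq\emptyset\}
=\{\al\mid\exists p\in D_\al\,(s\leq_cp)\}.
\]
So $x\in L[s]$. Finally, apply Theorem~\ref{mangrove} to the frame of $s$ and a
set $B\subseteq\ka$ coding the labels. Then $s\in L[A_\ka]$, so the resulting
mangrove is universal.
\end{proof}

\section{Homogeneity}\label{homogeneity}

As in \cite[Section 6]{BTF}, we shall exchange initial parts of conditions. We
must also exchange initial parts of the Cohen function, and then all later
labels need correcting. We put an ordinal $\de$ above the affected region into
the top of both conditions. Its branch tells us, at every later level, which
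labels to change.

\begin{thm}\label{homog}
Any two conditions of $\Q_\ka$ have extensions whose cones are isomorphic.
\end{thm}
\begin{proof}
Extend the two conditions to $(a_0,p_0)$ and $(a_1,p_1)$ such that
$\dom a_0=\dom a_1=\de+1$ and $a_0(\de)=a_1(\de)$. By Lemmas \ref{step} and
\ref{limit}, we may also arrange that $p_0$ and $p_1$ have the same height
$\ga$, and that $\de\in S^{p_0}=S^{p_1}$. Working modulo $2$, let
$d=a_0+a_1$. This function vanishes from $\de$ onwards.

Given $(b,q)\leq(a_0,p_0)$, define $\Phi(b,q)=(b+d,q')$ as follows, where $b+d$
has the same domain as $b$. Put $e^{q'}=e^q$. Up to height $\ga$, the stem of
$q'$ is that of $p_1$. From level $\ga$ upwards its frame is that of $q$, and
maps crossing level $\ga$ are defined by composition. This is a frame, since
$\theta_\ga^{p_0}=\theta_\ga^{p_1}$, and since in the presence of F.1, axiom
F.3 depends only on a final segment of the levels below $\be$. For
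$\ga\leq\al<\ga^q$, choose $g\in F^q_{\al+1,\ga^q}$ with
$\de\in\ran(e^q\circ g)$, and put
\[
\ell^{q'}_\al=\ell^q_\al+d\circ e^q\circ g.
\]
Such a $g$ is found by factoring the connecting map of $q\leq_bp_0$. The choice
does not matter: by Lemma~\ref{coh} any two choices agree up to and including
the argument that leads to $\de$, and from that argument onwards the correction
is $0$.

Suppose that $(b_1,r)\leq(b,q)$, with connecting map $f$. For
$\ga\leq\al<\ga^q$, if $g$ is a suitable choice for $q$, then $f\circ g$ is
suitable for $r$, and $e^r\circ f\circ g=e^q\circ g$. So the stem of $r'$
extends that of $q'$. For $\ga^q\leq\al<\ga^r$, write $f=g\circ f^{\al+1}$.
This $g$ is suitable for $r$ because $\de\in S^q$, and hence
\[
\ell^{r'}_\al\circ f^{\al+1}
=\ell^r_\al\circ f^{\al+1}+d\circ e^r\circ f
=(b+d)\circ e^q.
\]
Thus $\Phi$ preserves the order. It sends $(a_0,p_0)$ to $(a_1,p_1)$, and the
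same construction with the indices $0$ and $1$ exchanged gives its inverse.
\end{proof}

\section{The global iteration}\label{iteration}

From now on $V$ satisfies the GCH.

\begin{defn}
Let $P$ be the reverse Easton iteration which forces with $\Q_\nu$, as defined
in the extension so far, at each regular uncountable $\nu$, and is trivial
elsewhere. Direct limits are taken at inaccessible cardinals and at
$\mathrm{Ord}$, and inverse limits at other limit stages.
\end{defn}

We write $P_\be$ for the iteration of the stages below $\be$, $G$ for a
$P$-generic, and $G_\be$ for $G\cap P_\be$. Conditions are treated as partial
functions. Inductively $|P_\nu|\leq\nu$ for regular $\nu$, so at stage $\nu$ we
may, and do, use only names from $H_{\nu^+}$. Then for each infinite cardinal
$\nu$, $P_{\nu+1}$ is a subset of $H_{\nu^+}$, uniformly definable there. In
particular, any inner model including $H_{\nu^+}$ computes it correctly. We use
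the standard factorisation \cite[Section 7]{Cu}: in $V[G_\be]$ the rest of the
iteration is $\mu$-directed-closed, where $\mu$ is the least regular
uncountable cardinal with $\mu\geq\be$.

\begin{thm}\label{global}
Forcing with $P$ preserves ZFC, cofinalities and the GCH, and adds a universal
mangrove at every regular uncountable cardinal.
\end{thm}
\begin{proof}
ZFC is preserved, and the forcing theorem holds, because the tails are
increasingly closed. We treat cofinalities and the GCH by induction on the
length of the iteration, so that Proposition~\ref{closed} applies at each
stage. No $\om$-sequences of ordinals are added. For regular uncountable $\nu$,
the iteration is an initial part of the following: a forcing of size at most
$\nu$, then a $\nu^+$-closed forcing, then a $\nu^+$-cc forcing of size
$\nu^+$, then a $\nu^+$-closed forcing. So no larger cofinality is changed to
$\nu$, and $2^\nu=\nu^+$ is preserved. For singular $\rho$, fix a regular
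uncountable $\nu$ with $\cf\rho\leq\nu<\rho$. All $\nu$-sequences of ordinals
are added by $P_{\nu+1}$, which has size $\nu^+$, so in the extension
$2^\rho=\rho^\nu\leq(\rho^{\nu^+})^V=\rho^+$.

Theorem~\ref{universal} gives a universal mangrove at $\nu$ in $V[G_{\nu+1}]$.
It remains one, since later stages add no subsets of $\nu$.
\end{proof}

\begin{lemma}\label{inner}
Let $\nu$ be regular and uncountable, and let $M\subseteq V$ and $N$ be inner
models of ZFC with $H_{\nu^+}\subseteq M$ and
$M[G_{\nu+1}]\subseteq N\subseteq V[G]$.
\begin{enumerate}
\item[(a)] $H_{\nu^+}^{V[G]}\subseteq N$.
\item[(b)] If ${}^\nu M\subseteq M$ in $V$, then ${}^\nu N\subseteq N$ in
$V[G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Theorem~\ref{universal}, as $N$ contains the piece $s$
added at stage $\nu$. For (b), apply L.3 to $P_\nu$ and to $\U_\nu(c)$. The
other two factors add no $\nu$-sequences of ordinals. So $M[G_{\nu+1}]$, and
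hence $N$, contains all $\nu$-sequences of ordinals of $V[G]$. This suffices,
since $N$ satisfies choice.
\end{proof}

The next lemma is an instance of the iteration argument of Dobrinen and
Friedman \cite{DF}.

\begin{lemma}\label{decide}
If some condition of $P$ forces a statement of the language of set theory with
ordinal parameters, then every condition does.
\end{lemma}
\begin{proof}
Given $m_0,m_1\in P$, we recursively construct extensions of them, together
with coherent isomorphisms between the cones below their initial segments. At
stage $\nu$, the isomorphism so far pairs generics for $P_\nu$ that yield the
same model, and so the same $\Q_\nu$. If $\nu$ is in the support of $m_0$ or
$m_1$, use Theorem~\ref{homog} to choose names for extensions of the two
conditions at $\nu$ and for an isomorphism of their cones. Otherwise use the
identity on $\Q_\nu$. Supports change only within the union of two fixed Easton
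sets, so the construction passes through limits. We obtain extensions of $m_0$
and $m_1$ with isomorphic cones, such that corresponding generics yield the
same model. Hence $m_0$ and $m_1$ cannot force contradictory statements about
ordinals.
\end{proof}

So to prove that a large cardinal is preserved by every generic, we may assume
that $G$ contains any one condition we like.

\section{Preserving large cardinals}\label{LC}

From here on $\ka$ is the critical point of the embedding under discussion. The
embeddings $j:V\to M$ that we lift are given by set-sized extenders. Each lift
is defined in $\langle V[G],V,G\rangle$, so the extenders derived from it belong
to $V[G]$. The choice of hulls and the treatment of the tails follow Friedman
\cite{Fr}.

\subsection{Master conditions and tails}

\begin{lemma}\label{master}
Let $j$ be an embedding, defined on $V$ or on some $H_{\nu^+}$, which maps
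$P_\ze$ into $P$ preserving the order. Assume either that
\begin{enumerate}
\item[(a)] $\ka<\ze<j(\ka)$ and $|P_\ze|<j(\ka)$, or that
\item[(b)] $\ze$ is $\ka_n$ or $\ka_n+1$ for some $n<\om$, or is $\ka_\om$, and
every $\ka_i<j(\ze)$ is inaccessible.
\end{enumerate}
Then some condition of $P$ forces $j[G_\ze]\subseteq G$.
\end{lemma}
\begin{proof}
Since $j$ is the identity on $P_\ka$, we always have $j[G_\ka]\subseteq G$.
Suppose that $m\in P_{j(\be)}$ forces $j[G_\be]\subseteq G$, that
$\be<\be'\leq\min(\ze,j(\be))$, and that $|P_{\be'}|$ is less than the least
regular cardinal $\geq j(\be)$. If $m\in G$, then the parts from stage $j(\be)$
onwards of the conditions in $j[G_{\be'}]$ form a directed set in
$V[G_{j(\be)}]$, small enough to have a lower bound. Appending a name for this
bound to $m$ gives a condition in $P_{j(\be')}$ forcing
$j[G_{\be'}]\subseteq G$.

In case (a), take one such step from $\ka$ to $\ze$. In case (b), step along
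$\ka_0,\ka_0+1,\ka_1,\ka_1+1,\ldots$, using
$|P_{\ka_i+1}|=\ka_i^+<\ka_{i+1}$ and $|P_{\ka_{i+1}}|<\ka_{i+1}^+$. If
$\ze=\ka_\om$, take the union of the resulting conditions. It forces that for
$p\in G_\ze$, every $j(p)\restr\ka_n$ lies in $G$. This implies $j(p)\in G$:
any condition forcing all these initial segments into $G$ is compatible with
$j(p)$, as one sees by choosing a name for a common extension at each
coordinate.
\end{proof}

\begin{lemma}\label{tail}
Let $j:V\to M$, and let $I$ be a set of infinite cardinals such that each
element of $M$ is $j(f)(a)$ with $|\dom f|\leq\rho$ for some $\rho\in I$.
Suppose $\langle K_\rho\mid\rho\in I\rangle\in V[G]$ is increasing, where
$K_\rho$ is $j(P_{\rho+1})$-generic over $M$ and includes $j[G_{\rho+1}]$. Then
$j$ lifts to $V[G]\to M[K]$ for some $K$ including every $K_\rho$.
\end{lemma}
\begin{proof}
Write $p^{>\rho}$ for the part of $p$ above stage $\rho$. Let $K$ be the filter
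generated by the conditions $r\cup j(p^{>\rho})$, where $p\in G$, $\rho\in I$
and $r\in K_\rho$ extends $j(p\restr(\rho+1))$.

Fix $\ze>\sup I$ and a dense open $D=j(f)(a)\subseteq j(P_\ze)$. We may assume
that $|\dom f|\leq\rho\in I$ and that each $f(x)$ is dense open in $P_\ze$. The
iteration above stage $\rho$ is $\rho^+$-closed. So there is $p\in G_\ze$ such
that, for every $x$, the set of $r\in P_{\rho+1}$ with
$r\cup p^{>\rho}\in f(x)$ is dense below $p\restr(\rho+1)$. Applying $j$ and
using the genericity of $K_\rho$, we see that $K$ meets $D$.

By L.1, $j$ lifts through each $P_\ze$. The lifts cohere, and their union is a
cofinal $\Sigma_0$-elementary map on a model of ZFC, hence is elementary.
\end{proof}

\subsection{Generics without master conditions}

If $j$ has width $\nu$, then $j[\nu^+]$ is cofinal in $j(\nu^+)$. So the image
of the generic at stage $\nu$ has no lower bound in the target forcing. It does
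have a lower bound among pieces outside the target model, and we build the new
generic below that piece. This is a version of Magidor's method of partial
master conditions \cite{Ma}. The idea of moving the top of a condition down to
an interval is taken from \cite[Section 5.1]{BTF}.

Let $N\subseteq W$ be transitive models of ZFC, with $N$ an inner model of $W$.
Suppose that, in $N$, $\la$ is regular and uncountable, $\la^{<\la}=\la$,
$\si=\la^+$, and $c:\si\to2$ is a function in which every member of
${}^{<\la}2$ occurs as an interval arbitrarily high up. This holds if $N$ is
obtained by adding $c$ with $\Add(\la^+,1)$. Let $\U=\U_\la(c)^N$.

\begin{defn}
A piece $s\in W$ is \emph{amenable} if its stem and its pattern lie in
$H_\la^N$, and $S^s\cap\be\in N$ for every $\be<\si$.
\end{defn}

We allow $S^s$ to be cofinal in $\si$, and even to contain ordinals above $\si$.

\begin{prop}\label{build}
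Let $\chi$ be regular and uncountable in $W$. Suppose that, in $W$,
\begin{enumerate}
\item[(i)] $H_\la^N$ is closed under sequences of length less than $\chi$, and
\item[(ii)] the set of maximal antichains of $\U$ lying in $N$ is covered by
$\chi$ many members of $N$, each of size less than $\la$ in $N$.
\end{enumerate}
Then for every amenable $s$ there is a filter $h\in W$, $\U$-generic over $N$,
which contains every $p\in\U$ with $s\leq_cp$.
\end{prop}
\begin{proof}
First, the limit of a descending sequence $\langle s_i\rangle$ of fewer than
$\chi$ amenable pieces is amenable. By (i), the system of stems, patterns and
connecting maps lies in $H_\la^N$, and so do the stem and pattern of the limit,
by Lemma~\ref{limit}. Given $\be<\si$, take an injection $b:\be\to\la$ in $N$.
Each $b[S^{s_i}\cap\be]$ is in $H^N_\la$. By (i) the sequence of these sets is
in $N$, and hence so is $\bigcup_iS^{s_i}\cap\be$.

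Next, let $s$ be amenable and let $D\in N$ be dense in $\U$. We find an
amenable $s'\leq_cs$ lying below a member of $D$. Closing off in $N$, we find
arbitrarily large $\de<\si$ of $N$-cofinality $\la$ with two properties: each
member of $({}^{<\la}2)^N$ occurs in $c$ cofinally often below $\de$, and each
$r\in\U$ with $S^r\subseteq\de$ has an extension $r'\in D$ with
$S^{r'}\subseteq\de$. Fix such a $\de$. If $S^s\subseteq\de$, then $s\in\U$ and
we simply extend it into $D$. So assume otherwise, let $\eta=\ot(S^s\cap\de)$,
and write $\ot(S^s)=\eta+\mu$.

The set $S^s\cap\de$ is in $N$ and has order type less than $\la$, so it is
bounded in $\de$. Choose $\tau<\de$ above it such that
\[
c(\tau+i)=c(e^s(\eta+i))\qquad\text{for all }i<\mu.
\]
Let $r$ have the stem of $s$, with $e^r\restr\eta=e^s\restr\eta$ and
$e^r(\eta+i)=\tau+i$. Then $r\in\U$, $S^r\subseteq\de$, and $r$ has the same
pattern as $s$. Take $r'\leq_cr$ in $D$ with $S^{r'}\subseteq\de$, and let $f$
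be the connecting map. Since $S^r$ includes the whole interval
$[\tau,\tau+\mu)$, we have $f(\eta+i)=f(\eta)+i$ for $i<\mu$.

Now let $t$ have the stem of $r'$. Put $e^t\restr f(\eta)=e^{r'}\restr f(\eta)$
and $e^t(f(\eta)+i)=e^s(\eta+i)$ for $i<\mu$, and send any remaining arguments
increasingly to ordinals above both $\si$ and $S^s$. Then $e^t\circ f=e^s$.
Since $r$ and $s$ have the same pattern, the requirement on labels for
$t\leq_cs$ is the one for $r'\leq_cr$, and so it holds. Also $e^{r'},e^t$ is a
pair splitting at $f(\eta)$, because $S^{r'}\subseteq\de\leq e^s(\eta)$.
Lemma~\ref{step} gives $s'\leq_cr',t$ with $S^{s'}=S^{r'}\cup S^t$.

This $s'$ is amenable. We have $S^{s'}\cap\si=S^{r'}\cup(S^s\cap\si)$. The two
new one-step maps are the identity and a shift at $f(\eta)$. The new label is
the pattern of $s'$, which consists of the pattern of $r'$, then the pattern of
$s$ from $\eta$ onwards, then zeros. So the stem and pattern of $s'$ are in
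$H_\la^N$.

The same construction shows that any $p,p'\in\U$ lying above an amenable $s$
are compatible in $\U$. Choose $\de$ above $S^p\cup S^{p'}$. Either $s\in\U$,
or both connecting maps have range in $\eta$, so that $r\leq_cp,p'$.

Finally, as $\U$ is $\la$-closed in $N$, (ii) gives dense sets $D_i\in N$ for
$i<\chi$ such that each maximal antichain in $N$ is refined by some $D_i$.
Starting from the given $s$, build a descending sequence
$\langle s_i\mid i<\chi\rangle$ of amenable pieces with $s_{i+1}$ below a
member of $D_i$. Let $h=\{p\in\U\mid\exists i\,(s_i\leq_cp)\}$. This set is
upward closed, its members are pairwise compatible, and it meets every maximal
antichain in $N$. It is therefore a generic filter.
\end{proof}

\begin{prop}\label{top}
Let $\nu\geq\ka$ be regular, let $j:V\to M$ have width $\nu$, and let
$\la=j(\nu)$. Suppose that:
\begin{enumerate}
\item $\nu^+<\la$, $H_{\nu^+}\subseteq M$ and $j[\nu]\in M$;
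\item $K\in V[G]$ is $j(P_\nu)$-generic over $M$ and includes both $G_{\nu+1}$
and $j[G_\nu]$;
\item for some regular uncountable $\chi$, $H_\la^{M[K]}$ is closed in $V[G]$
under sequences of length less than $\chi$, and $j(H_{\nu^+})$ is the union of
$\chi$ many members of $M$, each of size less than $\la$ in $M$.
\end{enumerate}
Then $j$ lifts to $V[G]\to M[K']$ for some $K'\supseteq K$.
\end{prop}
\begin{proof}
Let $c*g$ be the generic at stage $\nu$. By L.1 and L.2, $j$ lifts to
$V[G_\nu][c]\to N=M[K][c']$, where $c'=j(c)$. The set $j[g]$ is
$\leq_{c'}$-directed. Let $s$ be its limit, computed in $V[G]$. We claim that
$s$ is amenable.

The model $N$ contains $c$ and $g$. By Lemma~\ref{inner}(a) it contains an
enumeration $E\in V[G_\nu]$ of $H_\nu^{V[G_\nu]}$ in order type $\nu$. It also
contains $j(E)$ and $j\restr\nu$, and so it contains
$j\restr H_\nu^{V[G_\nu]}$. The stems, patterns and connecting maps of $j[g]$
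are the images of those of $g$ under this map. So they form a system in $N$,
indexed by $g$ and of size $\nu^+<\la$ there. Hence the stem and pattern of $s$
are in $H_\la^N$. For $\be<\nu^+$, fix an injection $b:\be\to\nu$ in $V$. Then
\[
S^s\cap j(\be)=\bigcup_{p\in g}j(b)^{-1}\big[\,j(b[S^p\cap\be])\,\big]\in N.
\]
As $j$ has width $\nu$, the ordinals $j(\be)$ are cofinal in $j(\nu^+)$. This
proves the claim.

Each maximal antichain of $\U_\la(c')$ in $N$ lies in
$H_{\la^+}^N=H_{\la^+}^{M[K]}$, and so has a name in
$H_{\la^+}^M=j(H_{\nu^+})$. Thus (3) gives both hypotheses of
Proposition~\ref{build}, and we obtain a generic $h\supseteq j[g]$ over $N$.
Now apply Lemma~\ref{tail} with $I=\{\nu\}$ and $K_\nu=K*c'*h$.
\end{proof}

\subsection{Superstrong and hyperstrong cardinals}

\begin{thm}\label{superstrong}
Forcing with $P$ preserves all hyperstrong cardinals, and all $n$-superstrong
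cardinals for $1\leq n\leq\om$.
\end{thm}
\begin{proof}
Let $j:V\to M$ witness the relevant property of $\ka$.

\emph{The 1-superstrong case.} Let $\la=\sup\{j(u)(\ka)\mid u:\ka\to\ka\}$.
There are $\ka^+$ such functions, and any $\ka$ of them are eventually
dominated by a single one, so $\cf\la=\ka^+$. Consider the hull
\[
X=\{j(f)(a)\mid f:V_\ka\to V,\ a\in V_\la\}.
\]
We have $X\cap j(\ka)=\la$. For if $a\in V_{j(u)(\ka)}$ and $f:V_\ka\to\ka$,
then $j(f)(a)<j(v)(\ka)$, where $v(\al)=\sup f[V_{u(\al)}]+1$. Passing to $X$,
we have $j(\ka)=\la$, $V_\la\subseteq M$, and $j$ has width $\ka$.

Now $j(P_\ka)=\bigcup_{\be<\la}P_\be$. It is $\la$-cc in $M$, since $\ka$ is
Mahlo, so each of its maximal antichains in $M$ lies in some $P_\be$ with
$\be<\la$. Hence $K=\bigcup_{\be<\la}G_\be$ is generic over $M$, and it
includes $j[G_\ka]=G_\ka$. By Lemma~\ref{inner}(a), $H_\la^{M[K]}=V[G]_\la$,
and this set is closed under $\ka$-sequences. Also $j(H_{\ka^+})$ is the union
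of the $\ka^+$ sets $j(f)[V_\be]$, where $f:V_\ka\to H_{\ka^+}$ and $\be$
ranges over a cofinal subset of $\la$ of size $\ka^+$. So
Proposition~\ref{top} applies with $\nu=\ka$ and $\chi=\ka^+$. The target of
the lift includes $V[G]_\la$, as required.

\emph{The hyperstrong case.} Here $j(\ka)$ is inaccessible. Put $\nu=\ka^+$ and
$\la=j(\nu)=j(\ka)^+$, so that $H_\la\subseteq M$. Pass to the hull
$\{j(f)(a)\mid f:H_\nu\to V,\ a\in H_\la\}$. Then $j$ has width $\nu$, the set
$j(H_{\nu^+})$ has size $\la$ in $V$, $j[\nu]\in H_\la$, and $j(P_\nu)=P_\la$.
As $P_\nu=P_{\ka+1}$, Lemmas \ref{decide} and \ref{master}(a) let us assume
that $j[G_\nu]\subseteq G_\la$. By Lemma~\ref{inner}(a),
$H_\la^{M[G_\la]}=H_\la^{V[G]}$. So Proposition~\ref{top} applies with
$K=G_\la$ and $\chi=\la$, covering $j(H_{\nu^+})$ by singletons. The target of
the lift includes $H_\la^{V[G]}$, and hence $V[G]_{j(\ka)+1}$.

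\emph{The case $2\leq n\leq\om$.} Let $\nu=\ka_{n-1}$ if $n$ is finite and
$\nu=\ka_\om$ otherwise, and let $\la=\sup j[\nu]$. By induction, $\ka_i$ is
inaccessible in $V$ for each $i<n$. The hull
\[
\{j(f)(a)\mid\be<\nu,\ f:V_\be\to V,\ a\in V_{j(\be)}\}
\]
includes $V_\la$ and meets $j(\nu)$ in $\la$; for finite $n$ this uses the
regularity of $\nu$. Passing to it leaves $j\restr V_\nu$ unchanged, and gives
$\ka_n=j(\nu)=\la$ and $V_\la\subseteq M$. By Lemmas \ref{decide} and
\ref{master}(b) we may assume that $j[G_\nu]\subseteq G$. Apply
Lemma~\ref{tail}, with $I$ the set of infinite cardinals below $\nu$ and
$K_\rho=G_{j(\rho)+1}$. By Lemma~\ref{inner}(a), the target of the lift
includes $V[G]_\la$.
\end{proof}

\subsection{Supercompact, huge and strong cardinals}

\begin{thm}\label{others}
Forcing with $P$ preserves all $n$-huge cardinals and all strong cardinals. If
$\nu\geq\ka$ is regular and $\ka$ is $\nu$-supercompact, then it remains so. In
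particular, all measurable and all supercompact cardinals are preserved.
\end{thm}
\begin{proof}
Suppose that $\ka$ is $\nu$-supercompact or $n$-huge, and in the latter case
put $\nu=\ka_n$. We may take the witness $j:V\to M$ to be the ultrapower by a
measure on a set of size $\nu$; see \cite[Sections 22 and 24]{Ka}. Then $j$ has
width $\nu$, ${}^\nu M\subseteq M$, $\nu^+<j(\nu)$ and $|j(\nu^+)|=\nu^+$.

We may assume that $j(p)\restr(\nu+1)\in G$ for all $p\in G_\nu$. If
$\nu<j(\ka)$, this restriction is just $p\restr\ka$. If $\nu=\ka_n$, use Lemmas
\ref{decide} and \ref{master}(b) with $\ze=\ka_{n-1}+1$. Let $R$ be the part of
$j(P_\nu)$ above stage $\nu$. It is $\nu^+$-directed-closed in $M[G_{\nu+1}]$,
and that model is closed under $\nu$-sequences by Lemma~\ref{inner}(b). So the
parts in $R$ of the conditions in $j[G_\nu]$ have a lower bound. The model
contains only $\nu^+$ dense subsets of $R$, as counted in $V[G]$, and we meet
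them all by a descending sequence below this bound. This gives $K$ as in
Proposition~\ref{top}, which applies with $\chi=\nu^+$. The target of the lift
is closed under $\nu$-sequences, by Lemma~\ref{inner}(b) again.

Now let $\ka$ be strong, and let $\mu=\rho^+$ for a regular $\rho>\ka$. Passing
to a hull, take $j:V\to M$ with $j(\ka)>\mu$, $H_\mu\subseteq M$ and
\[
M=\{j(f)(a)\mid f:V_\ka\to V,\ a\in H_\mu\}.
\]
Since $H_\mu$ is closed under $\ka$-sequences, so is $M$, and by
Lemma~\ref{inner}(b) so are all the extensions of $M[G_\mu]$ built below. The
set $j(H_{\ka^+})$ is the union of the $\ka^+$ sets $j(f)[H_\mu]$ for
$f:V_\ka\to H_{\ka^+}$, each of size at most $\mu$ in $M$.

We extend $G_\mu$ to a generic $K$ for $j(P_\ka)$ in three steps: the Cohen
forcing at stage $\mu$, the forcing $\U_\mu(c)$, and the stages above $\mu$.
All of the relevant dense sets have names in $j(H_{\ka^+})$. The first and
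third factors are $\mu^+$-closed in the models over which we force. For these,
we intersect the dense open sets named in each $j(f)[H_\mu]$, and meet the
$\ka^+$ intersections by a descending sequence. For the second factor we use
Proposition~\ref{build} with $\la=\chi=\mu$, starting from any condition.
Hypothesis (i) holds by Lemma~\ref{inner}(a), and (ii) holds because
$|j(H_{\ka^+})|=\mu$. Now Proposition~\ref{top} applies with $\nu=\ka$ and
$\chi=\ka^+$, and the target of the lift includes $H_\mu^{V[G]}$.
\end{proof}

\section{1-extendible cardinals and universal morasses}\label{ext}

An embedding defined only on $H_{\nu^+}$ sees $P_{\nu+1}$ as a class forcing,
so we must check that the forcing relation is definable. We do this by using
only very simple names. Unlike the argument in \cite[Section 8]{BTF}, this
needs no preparation of a ground model that already satisfies the GCH.

\begin{defn}
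A \emph{local name at $\nu$} is a function $\dot x$ assigning to each
$z\in\nu\times\nu$ a subset of $P_{\nu+1}$ of size at most $\nu$. Its value is
$\dot x^G=\{z\mid\dot x(z)\cap G\neq\emptyset\}$.
\end{defn}

Note that local names at $\nu$ are elements of $H_{\nu^+}$.

\begin{lemma}\label{local}
Let $\nu$ be an uncountable cardinal which is regular or has cofinality $\om$.
Every $x\subseteq\nu\times\nu$ in $V[G]$ is the value of a local name in $V$.
\end{lemma}
\begin{proof}
Let $\nu$ be regular. As in Theorem~\ref{universal}, $x$ is determined by $\nu$
antichains of $\U_\nu(c)$, which form a sequence in $V[G_\nu]$. Pair their
members with one sufficiently long initial segment of $c$. This gives a
function $y\in V[G_\nu]$ such that each $y(z)\subseteq\Q_\nu$ has size at most
$\nu$, and meets the generic at stage $\nu$ exactly when $z\in x$. Let $\dot y$
name $y$. Since $|P_\nu|\leq\nu$, some set $Z\in V$ of at most $\nu$ names for
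elements of $\Q_\nu$ contains a name for each condition occurring in $y$. Put
\[
\dot x(z)=\{r^\frown\dot q\mid
r\in P_\nu,\ \dot q\in Z,\ r\Vdash\dot q\in\dot y(z)\}.
\]

If $\cf\nu=\om$, take regular uncountable $\rho_n$ cofinal in $\nu$, and local
names for the sets $x\cap(\rho_n\times\rho_n)$. The sequence of these names is
in $V$, as $P$ is countably closed. Take their pointwise union.
\end{proof}

\begin{thm}\label{extendible}
Forcing with $P$ preserves all 1-extendible, extendible and I1 cardinals.
\end{thm}
\begin{proof}
Let $j:H_{\nu^+}\to H_{\la^+}$, where either $\nu$ is regular and
$\ka\leq\nu<j(\ka)$, or $\nu=\la=\ka_\om$. In the first case $\la=j(\nu)$ is
regular and $j(\ka)$ is inaccessible, and in the second every $\ka_i$ is
inaccessible. By uniform definability, $j$ maps $P_{\nu+1}$ into $P_{\la+1}$
preserving the order. By Lemmas \ref{decide} and \ref{master} we may assume
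that $j[G_{\nu+1}]\subseteq G_{\la+1}$.

Let $\mathfrak A_\nu$ be the two-sorted structure
$\langle\nu,\Power(\nu\times\nu)^{V[G]},<,\in\rangle$, and define
$\mathfrak A_\la$ likewise. For a fixed formula $\varphi$, consider the
relation ``$p$ forces that $\mathfrak A_\nu\vDash\varphi$'', where
$p\in P_{\nu+1}$ and the parameters are ordinals and local names. It is
definable over $H_{\nu^+}$, by induction on $\varphi$. Indeed, $p$ forces
$z\in\dot x$ if and only if each extension of $p$ is compatible with a member
of $\dot x(z)$. Equality of sets is expressed by extensionality, the clauses
for connectives are as usual, and by Lemma~\ref{local} the set quantifiers need
only range over local names. The same definition works over $H_{\la^+}$.

Whatever holds in $\mathfrak A_\nu$ is forced by some $p\in G_{\nu+1}$, and
then $j(p)\in G_{\la+1}$ forces the corresponding statement about
$\mathfrak A_\la$. So $\al\mapsto j(\al)$ and $\dot x^G\mapsto j(\dot x)^G$
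give a well-defined elementary embedding $\mathfrak A_\nu\to\mathfrak A_\la$ in
$V[G]$. The structures $H_{\nu^+}^{V[G]}$ and $H_{\la^+}^{V[G]}$ are
interpreted in $\mathfrak A_\nu$ and $\mathfrak A_\la$ by the same formulas,
coding sets by well-founded extensional relations. We therefore obtain an
elementary embedding $H_{\nu^+}^{V[G]}\to H_{\la^+}^{V[G]}$ which agrees with
$j$ on $\nu+1$.
\end{proof}

We can now collect our results.

\begin{thm}\label{main}
Let $V$ be a model of ZFC.
\begin{enumerate}
\item If $V$ satisfies the GCH, then every $P$-generic extension of $V$ has the
same cofinalities, satisfies ZFC and the GCH, and has a universal mangrove at
each regular uncountable cardinal. All $n$-superstrong ($1\leq n\leq\om$),
hyperstrong, 1-extendible, measurable, strong, supercompact, extendible,
$n$-huge and I1 cardinals of $V$ retain these properties, as do all
$\nu$-supercompact cardinals for regular $\nu$.
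\item Whether or not it satisfies the GCH, $V$ has a class-generic extension
with the GCH and a universal mangrove at each regular uncountable cardinal, in
which all $n$-superstrong ($1\leq n\leq\om$), hyperstrong and 1-extendible
cardinals of $V$ retain these properties.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) combines Theorems \ref{global}, \ref{superstrong}, \ref{others} and
\ref{extendible}. For (2), apply Theorem~\ref{GCH} and then force with $P$.
\end{proof}

Our method is specific to gap 1: Proposition~\ref{build} depends on being able
to move the top of a condition to an interval of $\la^+$. We do not know
whether Theorem~\ref{main} has an analogue for morasses of higher gap.

\end{document}
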